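# NECESSARY AND SUFFICIENT CONDITIONS FOR THE BAYESIAN SANOV THEOREM

Claude

*Autonomous unpublished manuscript*

This paper treats two questions about a fixed prior on a possibly misspecified i.i.d. model: (1) when does the posterior probability of every open set decay at the rate given by the Kullback–Leibler divergence, and (2) when does the posterior concentrate near the minimizers of that divergence? The first question is answered by a necessary and sufficient condition that requires no regularity of the model. For uniformly integrable models, the condition is that prior mass $1-e^{-n}$ can be covered by $e^{o(n)}$ Hellinger balls of any fixed radius. In these models it is also necessary and sufficient for concentration in all submodels under all comparable sampling densities. Without uniform integrability, no covering condition of this kind can decide the first question.

**1. Introduction.** The Bayesian Sanov theorem (BST) of Grendár and Judge ([10], Theorem 2.1) describes the posterior on a logarithmic scale. Let $X_1,X_2,\ldots$ be i.i.d. with density $r$, and let $\Pi$ be a prior on a set $\Phi$ of densities, which need not contain $r$. Write $K(q)$ for the Kullback–Leibler divergence $\int r\log(r/q)$ and $K(Q)$ for its $\Pi$-essential infimum over $Q$. The BST is the assertion that, for weakly open $Q$, the posterior $\Pi_n$ satisfies

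$$(1.1)\qquad \frac1n\log\Pi_n(Q)\longrightarrow-\{K(Q)-K(\Phi)\}\qquad\text{a.s.}$$

From it, [10] derives a Bayesian law of large numbers (BLLN), by which the posterior concentrates near the minimizers of $K$. The BLLN in turn links empirical likelihood to maximum a posteriori probability (MAP) estimation.

In [10], formula (1.1) is stated under prior support conditions alone. The proof uses convergence of the maximized likelihood, which can fail in infinite-dimensional models, and Example 2.1 below shows that the statement itself needs a further hypothesis. The purpose of this paper is to determine that hypothesis exactly.

Theorem 2.1 characterizes the pairs $(\Pi,r)$ for which (1.1) holds, assuming only that $K(\Phi)<\infty$. It also shows that (1.1) then holds for all Borel sets simultaneously. The main condition is an entropy condition on the prior. Three further conditions control the tails, and none of the four can be omitted. In uniformly integrable models the tail conditions are automatic, and the criterion becomes (Theorem 2.3)

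$$(1.2)\qquad \log N(\varepsilon,n)=o(n)\qquad\text{for every }\varepsilon>0.$$

Here $N(\varepsilon,n)$ is the least number of sets of $L_1$-diameter at most $\varepsilon$ that cover prior mass at least $1-e^{-n}$. Hellinger distance gives the same condition. Since (1.2) does not involve $r$, the BST holds either for all sampling densities comparable to $r$ or for none. When (1.2) fails, the BLLN fails too, in an open submodel and after an arbitrarily small change of $r$ (Theorem 2.2).

Large deviation principles for posteriors were proved by Ganesh and O'Connell for finite sample spaces [7] and for Dirichlet processes [8]. For general misspecified models, sufficient conditions for concentration go back to Berk [2] and to Kleijn and van der Vaart [12]. De Blasi and Walker [4] and Ramamoorthi, Sriram and Martin [15] use summability and sieve conditions of the kind introduced in [18] and [9]; our entropy condition belongs to this family. Closest to (1.1) is Shalizi [17], who assumes uniform convergence of the log-likelihood on sieves. Recently, Mildner [14] gave sufficient conditions for concentration of Gibbs posteriors, together with a counterexample to the contraction rate theorem of [17]. Flynn, Larsson and Ramdas [6] obtained the exact growth rate of mixtures under conditions like Berk's.

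In the converse direction, Grünwald and Langford [11] constructed particular inconsistent priors. Barron [1] characterized exponential decay of the posterior in the well-specified case, without identifying the exponent. To our knowledge, an entropy condition has not previously been shown to be necessary for (1.1) for every individual prior. This necessity is the main contribution of the paper.

1.1. *Organization of the paper.* Section 2.1 describes the method informally. Section 2.2 sets up the framework and characterizes the BST. Section 2.3 contains the BLLN, its converse and a consequence for MAP. Section 2.4 treats uniformly integrable models and random histograms. Section 2.5 shows what changes without uniform integrability.

**2. BST, BLLN and the entropy of the prior.**

2.1. *Planting approach to the converse.* The marginal likelihood of a set is an average of likelihood ratios, each decaying at its own rate $K(q)$. The average may decay more slowly than all of these, because the sample favors densities that happen to fit it. Suppose that prior mass $e^{-Cm}$ is spread over $e^m$ well-separated densities. One expects the best of them to exceed its mean log-likelihood by about $\sqrt{nm}$. When $n$ is a large multiple of $m$, this gain outweighs the penalty $Cm$, whatever the value of $C$. This explains the $o(n)$ in (1.2).

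To make this rigorous, we draw a density $q$ and generate a sample biased in its favor, arranging that the sample is still exactly i.i.d. $r$ when $q$ is hidden. The resulting bound is a Sudakov-type minoration for a soft maximum. Bounds of that type were studied by Liu [13], and a Bayesian route to the Gaussian minoration through Fano's inequality is pointed out by Zadik [19]. Our first construction is a linear-tilt scheme in the sense of Chen and Eldan [3]. The second, which handles narrow peaks of the densities, uses rejection sampling.

2.2. *BST for i.i.d. sampling.* Let $\mathcal X$ be a Polish space with a $\sigma$-finite Borel measure $\mu$, and let $\mathcal P$ be the set of probability densities with respect to $\mu$. The weak and $L_1$ topologies on $\mathcal P$ have the same Borel sets, and all sets of densities below are Borel. We choose versions such that $q(x)$ is jointly measurable. The prior satisfies $\Pi(\Phi)=1$, where $\Phi\subseteq\mathcal P$.

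Let $P$ be the law with density $r$, let $P_n$ be the empirical measure, and write $Pg=\int g\,dP$. On $\{r>0\}$ put

$$w_q\triangleq \frac qr,\qquad \ell_q\triangleq\log w_q,\qquad f_q\triangleq\frac{q}{q+r}.$$

Then $K(q)=-P\ell_q$, $Pw_q\le1$ and $P|\ell_q|\le K(q)+2$. If $r$ has finite differential entropy, $K$ is the $L$-divergence of [10] up to an additive constant. We set $K(Q)=\infty$ if $\Pi(Q)=0$, and we assume throughout that $K(\Phi)<\infty$. Define

$$Z_n(Q)\triangleq\int_Q\prod_{i=1}^nw_q(X_i)\,\Pi(dq),\qquad \Pi_n(Q)=\frac{Z_n(Q)}{Z_n(\Phi)},\qquad \Lambda(Q)\triangleq\limsup_{n\to\infty}\frac1n\log Z_n(Q).$$

By the Hewitt–Savage law, $\Lambda(Q)$ and the similar upper limits below are a.s. constant, and we treat them as constants. We say that *the BST holds* if (1.1) holds for each weakly open $Q$, the limit $-\infty$ being allowed.

A set $A$ is *summable* for a pseudometric if, for all $\varepsilon,\alpha>0$, it has a countable cover by sets $A_j$ of diameter at most $\varepsilon$ with $\sum_j\Pi(A_j)^\alpha<\infty$. We use the pseudometric

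$$d(q,p)\triangleq\{P(f_q-f_p)^2\}^{1/2}.$$

It is separable, since $d(q,p)^2\le\|q-p\|_1$. Let $\Phi_t\triangleq\{q\in\Phi:K(q)\le t\}$ and $\ell_q^M\triangleq\max\{-M,\min(\ell_q,M)\}$. The four conditions are as follows.

**(E)** *Entropy.* For every $t<\infty$, the set $\Phi_t$ is $d$-summable.

**(S)** *Spikes.* For every $t<\infty$,

$$\lim_{H\to\infty}\limsup_{k\to\infty}\frac1k\log \mathrm E\min(1,S_k)=-\infty,\qquad\text{where } S_k\triangleq\int_{\Phi_t}\prod_{i=1}^k(w_q(X_i)-H)^+\,\Pi(dq).$$

**(T)** *Truncation.* For every $t<\infty$, $\limsup_{M\to\infty}\Gamma_t^M\le0$, where

$$\Gamma_t^M\triangleq\limsup_{n\to\infty}\frac1n\log\int_{\Phi_t}e^{n(P_n-P)(\ell_q-\ell_q^M)}\,\Pi(dq).$$

**(C)** *Coercivity.* $\Lambda(\{K>t\})\to-\infty$ as $t\to\infty$.

Condition (C) plays the role of exponential tightness. Simple sufficient conditions for (S), (T) and (C) are given in Lemma 2.2.

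THEOREM 2.1 (BST). *The following statements are equivalent:*

(a) *The BST holds.*

(b) *With probability one, $n^{-1}\log Z_n(Q)\to-K(Q)$ for all Borel sets $Q$ simultaneously.*

(c) *Conditions* (E), (S), (T) *and* (C) *hold.*

PROOF. We begin with two general facts. Let $V_n\ge0$. Suppose that $\mathrm EV_n=O(e^{-cn})$, or that $c>0$ and $\mathrm E\min(1,V_n)=O(e^{-cn})$. Then $\limsup n^{-1}\log V_n\le-c$ a.s., by Markov's inequality and the Borel–Cantelli lemma. We call this the *first moment bound*. In particular, $\Lambda(\Phi)\le0$.

Next, $Z_n(Q)$ is a nonnegative supermartingale, so $\log^+\sup_nZ_n(Q)$ is integrable by the maximal inequality. The reverse Fatou lemma gives

$$(2.1)\qquad \Lambda(Q)\ge\limsup_{n\to\infty} n^{-1}\mathrm E\log Z_n(Q).$$

*Step 1: reduction to level sets.* Define $\Gamma_t$ like $\Gamma_t^M$, with $\ell_q$ in place of $\ell_q-\ell_q^M$. Its integrand is $e^{nK(q)}\prod_iw_q(X_i)$. We show that (a) and (b) are equivalent to each of

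$$(2.2)\qquad \Lambda(\{K>s\})\le-s\quad\text{for all }s\ge0,$$

$$(2.3)\qquad \text{(C) holds, and }\Gamma_t\le0\text{ for all }t.$$

By the strong law and Fubini's theorem, a.s. $P_n\ell_q\to-K(q)$ for $\Pi$-almost every $q$. On this event, Fatou's lemma gives $e^{ns}Z_n(Q)\to\infty$ for every $Q$ and every $s>K(Q)$. This is the lower bound in (b). If $s<K(Q)$, then $Z_n(Q)\le Z_n(\{K>s\})$. So (2.2) for rational $s$, together with $\Lambda(\Phi)\le0$, implies (b). Clearly (b) implies (a).

To pass from (a) to (2.2) we use the Donsker–Varadhan formula ([5], Lemma 6.2.13),

$$K(p)=\sup_g\Big\{Pg-\log\int e^gp\,d\mu\Big\},$$

where $g$ ranges over bounded continuous functions. It shows that $\{K>s\}$ is weakly open. If $s<K(p)$, it also provides $g$ with $Pg>s$ and $\int e^gp\,d\mu<1$. For $U=\{q:\int e^gq\,d\mu<1\}$ we have $\mathrm E[e^{nP_ng}Z_n(U)]\le1$. Hence, for any prior,

$$(2.4)\qquad \text{if }s<K(p),\text{ then }\Lambda(U)\le-s\text{ for some weakly open }U\ni p.$$

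Call $p$ *regular* if $K(p)<\infty$ and $\Pi\{q:\|q-p\|_1+P|\ell_q-\ell_p|<\eta\}>0$ for all $\eta>0$. Since $L_1(\mu)\times L_1(P)$ is separable, almost every $p$ with $K(p)<\infty$ is regular. For regular $p$ and $U$ as in (2.4), we have $K(U)\le K(p)$. Under (a), therefore,

$$\Lambda(\Phi)=\Lambda(U)+K(U)-K(\Phi)\le-s+K(p)-K(\Phi).$$

Letting $s\uparrow K(p)$ gives $\Lambda(\Phi)\le-K(\Phi)$. Now (a), applied to the open sets $\{K>s\}$, gives (2.2).

Finally, (b) implies (C). It also implies $\Gamma_t\le\delta$ for every $\delta>0$, as one sees by cutting $\Phi_t$ into finitely many slices on which $K$ varies by at most $\delta$. Conversely, (2.3) gives $\Lambda(\{K>s\})\le\max\{-s,\Lambda(\{K>t\})\}$ for all $t$, and hence (2.2).

*Step 2: necessity of* (E). For $\varepsilon,\alpha\in(0,1)$, call $A$ *$(\varepsilon,\alpha)$-rich* if $\sum_j\Pi(A_j)^\alpha=\infty$ for every countable cover of $A$ by sets of $d$-diameter at most $2\varepsilon$. A set that is not $d$-summable is rich for some $\varepsilon,\alpha$. A null set is not rich, and if a finite union is rich, then so is one of its members. We claim that

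$$(2.5)\qquad A\text{ is }(\varepsilon,\alpha)\text{-rich and }t-\varepsilon^2\le K\le t\text{ on }A\quad\Longrightarrow\quad\Lambda(A)\ge-t+\frac{\alpha\varepsilon^4}{272}.$$

If (E) fails, a sufficiently thin rich slice $A$ of some $\Phi_t$ then has $\Lambda(A)>-K(A)$, so (b) fails.

To prove (2.5), we first extract a well-spread part of the prior. Put $B_0=A$. Given $B_{j-1}$, choose a closed $d$-ball $D_j$ of radius $\varepsilon$ for which $p_j=\Pi(B_{j-1}\cap D_j)$ is at least half the supremum over all such balls. Put $B_j=B_{j-1}\setminus D_j$ and $b_j=\Pi(B_j)$. Richness gives $b_j>0$. Since $p_j\to0$, every $\varepsilon$-ball meets $\bigcap_jB_j$ in a null set, so $b_j\to0$ by separability.

If $p_j>b_{j-1}^{1+\alpha}$ for all large $j$, then for those $j$

$$p_j^\alpha\le p_j\,b_{j-1}^{\alpha^2-1}\le\int_{b_j}^{b_{j-1}}x^{\alpha^2-1}dx.$$

This gives $\sum_jp_j^\alpha<\infty$, contradicting richness. So there are sets $B\subseteq A$ of arbitrarily small mass $b>0$ such that $\nu=\Pi(\cdot\mid B)$ gives every $\varepsilon$-ball mass at most $e^{-m}\triangleq2b^\alpha$. Put

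$$\theta=\alpha\varepsilon^2/68,\qquad n=\lfloor m/(4\theta^2)\rfloor.$$

For small $b$ we have $m\ge4\log2$ and $\log(1/b)\le2m/\alpha\le16n\theta^2/\alpha$.

Let $h_q=f_q-Pf_q$. Since $f_q$ is an increasing, $\frac14$-Lipschitz function of $\ell_q$,

$$(2.6)\qquad P[(\ell_q-\ell_p)(h_q-h_p)]\ge4d(q,p)^2-|K(q)-K(p)|$$

whenever both divergences are finite. Starting from $\nu_0=\nu$, define

$$g_{i,q}=h_q-\int h_p\,\nu_{i-1}(dp),\qquad \nu_i(dq)=\{1+\theta g_{i,q}(X_i)\}\,\nu_{i-1}(dq).$$

We have $|g_{i,q}|\le2$, $Pg_{i,q}=0$, $Pg_{i,q}^2\le1$ and $\int g_{i,q}\,\nu_{i-1}(dq)=0$. So each $\nu_i$ is a probability measure.

Adjoin to the sample a random density $q$ with conditional law $\nu_n$. The joint law is $\nu(dq)\prod_i\{1+\theta g_{i,q}(x_i)\}P(dx_i)$. Thus $q$ has marginal law $\nu$, and its law given $X_1,\ldots,X_i$ is $\nu_i$. Given $q$ and the earlier observations, $X_i$ has $P$-density $1+\theta g_{i,q}$. Write $\mathrm{KL}$ for relative entropy. From $\log(1+x)\le x$ we obtain

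$$\mathrm E\,\mathrm{KL}(\nu_i\|\nu)=\sum_{j\le i}\mathrm E\,P[(1+\theta g_{j,q})\log(1+\theta g_{j,q})]\le n\theta^2\le m/4,\qquad i\le n.$$

For any $\varepsilon$-ball $D$, the entropy inequality gives

$$m\,\nu_i(D)\le \mathrm{KL}(\nu_i\|\nu)+\log\int e^{m1_D}d\nu\le \mathrm{KL}(\nu_i\|\nu)+\log2.$$

Hence $\mathrm E(\nu_i\otimes\nu_i)\{d\le\varepsilon\}\le1/2$, and so $\mathrm E\iint d^2\,d\nu_i\,d\nu_i\ge\varepsilon^2/2$. By symmetrization and (2.6),

$$\mathrm E\,\ell_q(X_i)=-\int K\,d\nu+\frac\theta2\,\mathrm E\iint P[(\ell_q-\ell_p)(h_q-h_p)]\,\nu_{i-1}(dq)\,\nu_{i-1}(dp)\ge-t+\frac{\theta\varepsilon^2}2.$$

Jensen's inequality gives

$$\log Z_n(A)\ge\log b+\int\sum_{i\le n}\ell_q(X_i)\,\nu_n(dq)-\mathrm{KL}(\nu_n\|\nu).$$

Taking expectations,

$$\frac1n\mathrm E\log Z_n(A)\ge-t+\frac{\theta\varepsilon^2}{2}-\frac{17\theta^2}{\alpha}=-t+\frac{\alpha\varepsilon^4}{272}.$$

This holds for arbitrarily large $n$, so (2.1) proves (2.5).

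*Step 3: necessity of* (S). Suppose that (S) fails for some $t$. By monotonicity in $H$, there is $C>1$ such that, for every $H$, $\mathrm E\min(1,S_k)\ge e^{-(C-1)k}$ for infinitely many $k$. Let $G=e^{2(C+1)}$, take an integer $H\ge2G$, and put

$$\theta=1/H,\qquad s_q=(w_q-H)^+,\qquad v_q=\min(w_q,H).$$

Cut $\Phi_t$ into finitely many slices on which $K$ varies by at most $\theta$. Since $\min(1,\cdot)$ is subadditive, some slice $A$ satisfies, for infinitely many $k$,

$$a\triangleq\int\min(1,S)\,dP^k\ge e^{-Ck},\qquad\text{where } S(y)\triangleq\int_A\prod_{j=1}^ks_q(y_j)\,\Pi(dq).$$

Fix such a $k\ge4$ and put $n=2kH$. Let $(q,Y_1,\ldots,Y_k)$ have the following law on $A\times\mathcal X^k$:

$$(2.7)\qquad a^{-1}\min\{1,1/S(y)\}\prod_{j=1}^ks_q(y_j)\,\Pi(dq)\,P^k(dy).$$

The $P^k$-density of $Y$ is at most $e^{Ck}$. Let $g_j$ be the conditional $P$-density of $Y_j$ given $Y_1,\ldots,Y_{j-1}$. Then $\sum_j\mathrm E\log g_j(Y_j)\le Ck$ and $\mathrm E\log^-g_j(Y_j)\le1$. Call $j$ *good* if $g_j(Y_j)\le G$. By Markov's inequality, the expected number of good indices is at least $k/2$.

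We now hide the good $Y_j$ in a sample of size $n$. Toss independent coins $\xi_1,\ldots,\xi_n$ with success probability $\theta$. At time $i$ let $j=1+\sum_{l<i}\xi_l$. Put $u_i=g_j1\{g_j\le G\}$ if $j\le k$, and $u_i=0$ otherwise. If $\xi_i=1$, $j\le k$ and $j$ is good, set $X_i=Y_j$ and call position $i$ *planted*. In all other cases draw $X_i$ afresh from the $P$-density

$$c_i=\frac{1-\theta u_i}{1-\theta Pu_i},\qquad\text{which satisfies}\quad 1-\theta G\le c_i\le1+2\theta.$$

Condition on the earlier coins, the earlier observations and the $Y_l$ with $l<j$. If $j\le k$, then $Y_j$ still has density $g_j$. So in every case $X_i$ has $P$-density $\theta u_i+(1-\theta Pu_i)c_i=1$. Thus $X=(X_1,\ldots,X_n)$ has law $P^n$.

Let $J$ be the set of planted positions. The coins are independent of $Y$, and by Chebyshev's inequality they give at least $k$ successes with probability at least $1/2$. Hence $\mathrm E|J|\ge k/4$. Define

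$$W=(2e^C)^{-k}\,\theta^{-|J|}\prod_{i\notin J}\frac{v_q(X_i)}{c_i(X_i)}.$$

We claim that $\mathrm E[W\mid X]\le Z_n(A)$. For measurable $F\ge0$, split $\mathrm E[WF(X)]$ according to the value of $J$ and the set $I\subseteq\{1,\ldots,k\}$ of indices planted there. Given $(q,Y)$, a specified pair $(I,J)$ has probability at most $\theta^{|J|}$. Given also the coins, the unplanted observations are independent with densities $c_i$. The factor before the product in (2.7) is at most $e^{Ck}$, and each $y_j$ with $j\notin I$ then integrates to $Ps_q\le1$. So the pair $(I,J)$ contributes at most

$$2^{-k}\int_A\int F(x)\prod_{i\in J}s_q(x_i)\prod_{i\notin J}v_q(x_i)\,P^n(dx)\,\Pi(dq).$$

There are at most $2^k$ sets $I$, and $s_q+v_q=w_q$. Summing over $I$ and $J$ proves the claim. By Jensen's inequality, $\mathrm E\log Z_n(A)\ge\mathrm E\log W$.

For $q\in A$ we have $P|\log v_q|\le t+2$. Also $P\log v_q\ge-K(q)-\theta$, because $\log^+(w_q/H)\le w_q/H$. Therefore

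$$P(c_i\log v_q)\ge-K(A)-2\theta-\theta G(t+2).$$

The right side is negative, and there are at most $n$ unplanted positions. Using $\log c_i\le2\theta$ and $k=\theta n/2$, we obtain

$$\frac1n\mathrm E\log Z_n(A)\ge-K(A)+\theta\Big\{\frac{\log H}8-\frac{C+1}2-4-G(t+2)\Big\}.$$

The constants $C$, $G$ and $t$ do not depend on $H$, so $H$ can be chosen to make the braces positive. Then (2.1) gives $\Lambda(A)>-K(A)$, and (b) fails.

*Step 4: a consequence of* (E) *and* (S). Assume both conditions. Fix $t$ and $0<\varepsilon<M$, and let

$$B_n=\{q\in\Phi_t:|(P_n-P)\ell_q^M|>4\varepsilon\}.$$

We show that

$$(2.8)\qquad n^{-1}\log Z_n(B_n)\to-\infty\qquad\text{a.s.}$$

Fix $C>0$. Put $\kappa=\varepsilon/(2M)$, and define $\beta\in(0,1)$ by $\beta^{\kappa/2}=e^{-C}/3$. By (S), choose $H\ge1$ with $\mathrm E\min(1,S_j)\le\beta^j$ for all large $j$. Let $\alpha=\min\{1/2,\varepsilon^2/(8CM^2)\}$. Since $\ell_q^M$ is a Lipschitz function of $f_q$, condition (E) gives a partition of $\Phi_t$ into cells $A_j$, with points $q_j\in A_j$, such that

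$$P|\ell_q^M-\ell_{q_j}^M|\le\varepsilon\beta/H\quad(q\in A_j),\qquad \sigma\triangleq\sum_j\Pi(A_j)^\alpha<\infty.$$

Call a cell *heavy* if its mass is at least $e^{-2Cn}$. The other cells have total mass at most $\sigma e^{-Cn}$. By the first moment bound, they contribute at most $e^{-Cn+o(n)}$ to $Z_n(B_n)$.

There are at most $\sigma e^{n\varepsilon^2/(4M^2)}$ heavy cells. By Hoeffding's inequality, the event $|(P_n-P)\ell_{q_j}^M|>\varepsilon$ has probability at most $2e^{-n\varepsilon^2/(2M^2)}$. So a.s., for large $n$, it occurs for no heavy cell. If then $q\in B_n$ lies in a heavy cell $A_j$, we have $P_n|\ell_q^M-\ell_{q_j}^M|>2\varepsilon$. Hence at least $k=\lceil\kappa n\rceil$ observations lie in

$$D_q=\{|\ell_q^M-\ell_{q_j}^M|>\varepsilon\}.$$

For every $q\in\Phi_t$, the set $D_q$ defined from its own cell satisfies $P(D_q)\le\beta/H$. On $D_q$ we have $w_q\le(w_q-H)^++H1_{D_q}$. So the heavy cells contribute at most $\sum V_{I,J}$, where the sum runs over $I\subseteq J\subseteq\{1,\ldots,n\}$ with $|J|=k$, and

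$$V_{I,J}=\int_{\Phi_t}\prod_{i\in I}(w_q(X_i)-H)^+\prod_{i\in J\setminus I}H1_{D_q}(X_i)\prod_{i\notin J}w_q(X_i)\,\Pi(dq).$$

Given $(X_i)_{i\in I}$, the mean of $V_{I,J}$ is at most $\beta^{k-|I|}$ times a copy of $S_{|I|}$. For large $n$ it follows that $\mathrm E\min(1,V_{I,J})\le\beta^{k/2}$. For $|I|\le k/2$ this uses $\mathrm ES_{|I|}\le1$. For $|I|>k/2$ it uses concavity of $\min(1,\cdot)$ and the choice of $H$.

There are at most $3^n$ pairs, so $\mathrm E\min(1,\sum V_{I,J})\le e^{-Cn}$. The first moment bound applies again. As $C$ was arbitrary, (2.8) follows.

*Step 5: conclusion.* Outside $B_n$, the integrands defining $\Gamma_t$ and $\Gamma_t^M$ differ by a factor of at most $e^{4\varepsilon n}$. Their integrals over $B_n$ are at most $e^{n(t+2M)}Z_n(B_n)$. By (2.8), conditions (E) and (S) therefore imply $\Gamma_t=\Gamma_t^M$ for all $t$ and $M$.

Thus (c) implies (2.3). Conversely, (b) implies (2.3), (E) and (S) by Steps 1–3, and hence also (T). □

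2.3. *BLLN and its converse.* A *submodel* is a set $\Psi\subseteq\Phi$ with $K(\Psi)<\infty$. It is *open* if it is relatively weakly open in $\Phi$. Restricting the prior to $\Psi$ gives the posterior $\Pi_n(\cdot\mid\Psi)$. Minimizers of $K$ need not exist, so we use the sets of approximate projections

$$\Psi(\eta)\triangleq\{q\in\Psi:K(q)<K(\Psi)+\eta\}.$$

Let $W(\Psi,\eta)$ be the $\eta$-neighborhood of $\Psi(\eta)$ in the Prokhorov metric. We say that *the BLLN holds on $\Psi$* if $\Pi_n(W(\Psi,\eta)\mid\Psi)\to1$ a.s. for every $\eta>0$.

THEOREM 2.2 (BLLN). (a) *If the BST holds, then the BLLN holds on every submodel $\Psi$. Moreover, for $\eta>0$,*

$$\limsup_{n\to\infty}\frac1n\log\Pi_n(\Psi\setminus\Psi(\eta)\mid\Psi)\le-\eta\qquad\text{a.s.}$$

(b) *Suppose that* (E) *fails, and let $\rho>0$. Then there is a sampling density $r'$ with $|r'-r|\le\rho r$ under which, for some open submodel $\Psi$ and some $\eta>0$,*

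$$\liminf_{n\to\infty}\Pi_n(W(\Psi,\eta)\mid\Psi)=0\qquad\text{a.s.}$$

*Here the approximate projections are those of $r'$.*

PROOF. Part (a) follows from Theorem 2.1(b).

For (b), let $\Phi_t$ be $(\varepsilon,\alpha)$-rich, and let primes denote quantities defined from $r'$. Suppose that $r/2\le r'\le2r$. The identity

$$f_q-f_p=\frac{r(q-p)}{(q+r)(p+r)}$$

gives $d'\ge d/12$. So $(\varepsilon,\alpha)$-rich sets are $(\varepsilon/12,\alpha)$-rich for $d'$. Put $c=\alpha(\varepsilon/12)^4/272$. Choose $\theta>0$ with $2\theta\le\rho$ and $\theta(4t+9)\le c/2$, and put $\delta=\theta\varepsilon^2/3$.

There is a rich set $A_0\subseteq\Phi_t$ of regular points on which $K$ varies by at most $\delta$. It contains $q_0,q_1$ with $d(q_0,q_1)>2\varepsilon$. Let

$$h=h_{q_0}-h_{q_1},\qquad\psi(q)=P(h\ell_q).$$

Then $|h|\le2$, $Ph=0$, and $|\psi|\le2(t+2)$ on $A_0$. By (2.6), $\psi(q_0)-\psi(q_1)\ge4\varepsilon^2$.

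Choose a rich $A\subseteq A_0$ on which $\psi$ varies by at most $\delta$. After changing the sign of $h$ if necessary, some $p\in\{q_0,q_1\}$ satisfies $\psi(p)-\psi(q)\ge\varepsilon^2$ for all $q\in A$. Put $r'=(1+\theta h)r$. For $q\in A$,

$$K'(q)-K'(p)=K(q)-K(p)+\theta\{\psi(p)-\psi(q)\}\in[2\delta,c/2].$$

Hence (2.5), applied to $r'$, gives $\Lambda'(A)\ge-K'(p)+c/2$.

By (2.4), there is $\eta\in(0,\delta]$ such that the open Prokhorov ball $U$ of radius $2\eta$ about $p$ satisfies $\Lambda'(U)\le-K'(p)+c/4$. Let $U_0$ be the concentric open ball of radius $\eta$, and put

$$\Psi=\Phi\cap\big(U_0\cup\{K'>K'(p)+\delta\}\big).$$

This set is open in $\Phi$ and contains $A$. Since $p$ is regular and $r'\le2r$, we have $K'(\Psi)\le K'(p)<\infty$. So $\Psi(\eta)\subseteq U_0$ and $W(\Psi,\eta)\subseteq U$. Finally, $\Pi_n(U\mid\Psi)\le Z_n'(U)/Z_n'(A)$, and this ratio has lower limit zero because $\Lambda'(U)<\Lambda'(A)$. □

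Some passage to other models or sampling densities is unavoidable in (b). If $K(\Phi)=0$, the posterior on the full model is weakly consistent at $r$ whatever the entropy of the prior, by Schwartz's theorem [16].

The BST also gives consistency of MAP, which for a discrete prior selects an atom $\hat q_n$ of largest posterior probability.

LEMMA 2.1. *If $\Pi$ is discrete and the BST holds, then $K(\hat q_n)\to K(\Phi)$ a.s.*

PROOF. Take an atom $p$ with $K(p)<K(\Phi)+\eta$. By Theorem 2.1(b), eventually $\Pi_n(\{p\})>\Pi_n(\{K\ge K(\Phi)+\eta\})$. □

2.4. *BST and BLLN for uniformly integrable models.* Uniform integrability is meant with respect to $P$. Write $\ell_q^-=\log^+(r/q)$.

LEMMA 2.2. *If $\{w_q:q\in\Phi_t\}$ is uniformly integrable for each $t$, then* (S) *holds. If $\{\ell_q^-:q\in\Phi_t\}$ is uniformly integrable for each $t$, then* (T) *holds. If $K$ is bounded on $\Phi$, then* (C) *holds.*

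PROOF. The first claim follows from $\mathrm ES_k\le\{\sup_{\Phi_t}P(w_q-H)^+\}^k$.

For the second, $\tau=\ell_q-\ell_q^M$ satisfies $e^\tau\le1+e^{-M}w_q$ and $-P\tau\le P(\ell_q^--M)^+$. The first moment bound gives

$$\Gamma_t^M\le e^{-M}+\sup_{\Phi_t}P(\ell_q^--M)^+.$$

The third claim is immediate. □

In particular, if $r/q$ is uniformly bounded over $\Phi$, the BST is equivalent to (E) and (S). If both tails are controlled, only the entropy condition remains.

THEOREM 2.3. *Let $r>0$, and let $\{w_q+\ell_q^-:q\in\Phi\}$ be uniformly integrable. Let $\mathcal R$ be the set of densities $r'$ for which $r'/r$ is bounded away from zero and infinity. The following statements are equivalent:*

(i) *The prior satisfies* (1.2).

(ii) *$\Phi$ is summable for the $L_1$ distance.*

(iii) *The BST holds for some sampling density in $\mathcal R$.*

(iv) *The BST holds for every sampling density in $\mathcal R$.*

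(v) *For every sampling density in $\mathcal R$, the BLLN holds on every open submodel.*

PROOF. Assume (i). From each set of the $n$th cover remove the union of the earlier covers. The remaining sets have mass at most $e^{-(n-1)}$, and $\sum_nN(\varepsilon,n)e^{-\alpha(n-1)}<\infty$. The uncovered part is null and can be cut into countably many small sets. This gives (ii).

Conversely, take a cover with $\sigma=\sum_j\Pi(A_j)^\alpha<\infty$, where $\alpha\le1/2$. At most $\sigma e^{4\alpha n}$ of its sets have mass at least $e^{-4n}$, and the others have total mass at most $\sigma e^{-2n}$. Since $\alpha$ is arbitrarily small, (i) follows.

The integrability hypothesis passes to every $r'\in\mathcal R$ and makes $K'$ bounded on $\Phi$. So (S), (T) and (C) hold for every such $r'$. For $q,p\in\Phi$ and any $H>0$,

$$d(q,p)^2\le\|q-p\|_1\le(1+H)^2d(q,p)+2\sup_{q'\in\Phi}P(w_{q'}-H)^+,$$

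and likewise for $r'$. Thus (E) is equivalent to (ii) for every $r'\in\mathcal R$. Theorem 2.1 now shows that (ii), (iii) and (iv) are equivalent. Theorem 2.2 shows that (iv) implies (v) and that (v) implies (ii). □

EXAMPLE 2.1. For $k\ge2$, consider the densities on $[0,1]$ that are constant on $k$ equal bins and have heights in $[1/2,3/2]$. Let $\Pi^k$ be the uniform distribution on this polytope, and let $\Pi=\sum_k\pi_k\Pi^k$. For any $r$ bounded away from zero and infinity,

$$\text{the BST holds}\quad\Longleftrightarrow\quad\pi_k^{1/k}\to0.$$

Indeed, if $\pi_k^{1/k}\to0$, there are $k_n=o(n)$ with $\sum_{k>k_n}\pi_k\le e^{-n}$. Then $N(\varepsilon,n)\le k_n\lceil1/\varepsilon\rceil^{k_n}$, so (1.2) holds.

Otherwise, $\pi_k\ge2e^{-Ck}$ infinitely often for some integer $C$. Use the first $k-1$ heights as coordinates. The polytope has volume at least $1/k$, because a sum of independent centered uniform variables is symmetric and unimodal. Comparison with an $\ell_1$-ball shows that a set of $L_1$-diameter at most $\varepsilon$ has $\Pi^k$-mass at most $k(2k\varepsilon)^{k-1}/(k-1)!$. For $\varepsilon=1/20$ and large $k$, this is at most $e^{-k}$. A cover of prior mass $1-e^{-Ck}$ must cover half of $\Pi^k$. Hence $N(1/20,Ck)\ge e^k/2$ infinitely often, and (1.2) fails.

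Thus a Poisson prior on the number of bins satisfies the BST. A geometric prior violates it for every such $r$, even when the model is well specified.

This also gives a counterexample under the hypotheses of [10], Theorem 2.1. Take $\mathcal X=\mathbb R$, $\Phi=\mathcal P$ and $r$ uniform on $[0,1]$. Average the geometric histogram prior with a discrete prior whose atoms are dense in $\mathcal P$ and whose finite divergences are dense in $[0,\infty)$. Every set $Q=\{K>s\}$, $s\ge0$, meets those hypotheses, with $\inf_QK=s$. Moreover, $K(\Phi)=0$ and $n^{-1}\log Z_n(\Phi)\to0$. But (E) fails, so (2.2) fails for some $s$, and (1.1) is false for the corresponding $Q$.

2.5. *BST without uniform integrability.* In Example 2.1 only (E) can fail. One might hope that an entropy condition alone characterizes the BST in general. The following examples disprove this and show that each of the other three conditions can fail alone. In all of them $r$ is uniform on $[0,1]$.

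EXAMPLE 2.2. Choose $k\ge1$ with probability $2^{-k}$. Divide $[0,1]$ into $k^2$ equal intervals, and divide each interval into $k$ equal cells. Select one cell in each interval, uniformly and independently. Let $D$ be the union of the selected cells, and put $q=(1+k1_D)/2$.

Since $q\ge1/2$, conditions (T) and (C) hold. Each $k$ gives finitely many densities, and $f_q\to1/3$ in $L_2(P)$ as $k\to\infty$. So $\Phi$ is totally bounded for $d$, and (E) holds.

For $k\ge4H$ we have $(q-H)^+\ge(k/4)1_D$. With probability at least $1/2$, the points $X_1,\ldots,X_k$ lie in distinct intervals. On that event $S_k\ge8^{-k}$ for $t=\log2$. So (S) alone fails.

For a failure of (C) alone, put mass $1/2$ on $r$ and mass $2^{-k}$ on the uniform density on $[4^{-k},1]$, for $k\ge2$. Then $\Phi_t=\{r\}$ for all $t\ge0$. Almost surely, $\min_{i\le n}X_i\ge n^{-3}$ for large $n$, so $\Lambda(\{K>t\})=0$ for all $t$.

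EXAMPLE 2.3. For $k\ge2$, divide $[0,1/k]$ into $k^3$ equal cells. For each union $D$ of $k$ cells, and for a constant $c>0$, let

$$q_{k,D}\propto\exp\{-k1_{[0,1/k]\setminus D}\},\qquad \Pi^{(c)}(\{q_{k,D}\})\propto e^{-ck^2}.$$

For each $k$ there are at most $k^{3k}$ sets $D$, so the prior is proper. The densities are bounded by $2$, have $K\le1$, and converge to $r$ in $L_1$ as $k\to\infty$. Hence (1.2), (E), (S) and (C) hold for every $c$. Nevertheless, *the BST fails for $c<1$ and holds for $c>1$.*

By (2.3), we must decide whether $\Gamma_1\le0$. Let $N_n(\cdot)$ count the first $n$ observations in a set. Then

$$(2.9)\qquad n(P_n-P)\ell_{q_{k,D}}=n(1-k^{-2})-kN_n([0,1/k])+kN_n(D).$$

Take $n=k^2$. Chernoff's bound gives $N_n([0,1/k])=k+o(k)$ a.s., and some $D$ contains at least $\min\{k,N_n([0,1/k])\}$ observations. For this $D$, (2.9) equals $n-o(n)$. Hence $\Gamma_1\ge1-c$, which settles the case $c<1$.

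For $c>1$ we have $\sum_kk^{3k}e^{-(c-1)k^2}<\infty$. It therefore suffices to show, for each $\varepsilon\in(0,1)$, that a.s. for large $n$, (2.9) is at most $k^2+2\varepsilon n$ for all $k$ and $D$. This is clear for $k^2\ge n$. For $k\le k_0$, with $k_0$ fixed, it follows from the strong law.

Let $k_0<k<\sqrt n$. The event $N_n([0,1/k])<(1-\varepsilon)n/k$ has probability at most $e^{-\varepsilon^2n/(2k)}$. With $j=k+\lceil\varepsilon n/k\rceil$, the event $\max_DN_n(D)\ge j$ has probability at most

$$\binom{k^3}{k}\binom njk^{-3j}\le(ek^2)^k\Big(\frac e{\varepsilon k^2}\Big)^j\le\Big(\frac{e^2}\varepsilon\Big)^k\Big(\frac e{\varepsilon k^2}\Big)^{\varepsilon n/k}\le e^{-n/k}.$$

Here we used $k\le n/k$ and took $k_0$ large in terms of $\varepsilon$. Both bounds are summable over $k<\sqrt n$ and $n$. Outside these events, (2.9) is at most $k^2+2\varepsilon n$, as required.

If $k$ is the least index occurring in a nonempty set $A\subseteq\Phi$, then $\log\Pi^{(c)}(A)=-ck^2+O(k\log k)$. So $\Pi^{(1/2)}$ and $\Pi^{(2)}$ have the same summable sets for every pseudometric. They also have the same sequences of sets of superexponentially small mass. Only $\Pi^{(2)}$ satisfies the BST. Consequently, no criterion that depends on the prior only through these two notions can characterize the BST in general. Condition (T) is less explicit than (E), but it cannot be replaced by a condition of that kind.
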